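\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{All Quantum Levi-Civita Connections on the Fuzzy Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quantum Levi-Civita connections on the fuzzy sphere with its 3D calculus, for every metric $g$ and with no assumption on the Christoffel symbols or the generalised braiding. The constant coefficient solution of Lira Torres and Majid is never the only one, even among $*$-preserving connections, but it is the only isolated one and the only one with a classical limit. When $\mu=\Tr(g)\id-2g$ is invertible, the others come from configurations of at most four points, possibly coalescing, in a projective plane with two conics, apart from a 7-parameter family which exists precisely when $\det\mu+4\det g=0$. Singular $\mu$ is treated separately. For the round metric, the $*$-preserving moduli space has four components, of dimensions $0,3,5,6$. We also compute the scalar curvature.
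\end{abstract}
\maketitle

\section{Introduction}

In the quantum Riemannian geometry of \cite{BegMa}, a quantum Levi-Civita connection (QLC) is a torsion free, metric compatible bimodule connection $\nabla$. Metric compatibility involves a generalised braiding $\sigma$ which itself depends on $\nabla$, so the equations are quadratic and can have many solutions, as happens on the square graph \cite{Ma:squ}. To know the geometries carried by an algebra, one therefore has to find the moduli of QLCs over each metric.

For the fuzzy sphere $\C_\lambda[S^2]$ with the calculus of \cite[Example~1.46]{BegMa}, a metric is an invertible real symmetric $3\times3$ matrix $g$. The main result of Lira Torres and Majid \cite[Prop.~3.4]{LirMa} is that each $g$ has exactly one QLC $\nabla_0$ \emph{with constant coefficients}. This connection underlies their quantum gravity model and later work such as \cite{ArgMa}. The closest result beyond constant coefficients that we know of is due to Liu and Majid \cite[Lemma~3.1]{LiuMa}. Working on the product with a classical spacetime, they show for generic deformation parameter that the coefficients of a bimodule connection are at most linear in the generators, and are independent of them if $\sigma$ is the flip on the basic 1-forms. They then solve for the QLC assuming the flip. The same assumption is made in the recent uniqueness theorem of \cite[Sec.~4]{Ma:tim}. The flip is also the braiding in the results for matrix geometries in \cite{MMM} and for centred bimodules in \cite{BGL,FMR}.

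Here we solve the quadratic equations without any such assumption. After the preliminaries in Section~\ref{secpre}, we show in Proposition~\ref{idem} that a QLC amounts to an idempotent of a certain form together with a cubic tensor. It follows at once that uniqueness fails for every metric. Our main result, Theorem~\ref{main}, then finds all the solutions when $\mu=\Tr(g)\id-2g$ is invertible. Proposition~\ref{sing} covers the remaining metrics, where the answer includes an explicit linear system for four of the parameters. These results hold in any signature, with or without the reality condition on $\nabla$. Section~\ref{seceuc} specialises to $*$-preserving connections for Euclidean metrics and computes the scalar curvature.

Two of our tools are borrowed. The first step of Proposition~\ref{idem} is a case of Majid's description of bimodule connections on an inner calculus \cite[Theorem~2.1]{Ma:gra}, and recovers the linearity found in \cite{LiuMa}. The passage from a quartic to a finite-dimensional algebra in Theorem~\ref{main} is the classical method of apolarity \cite{IarKan}. We include proofs of what we need from both.

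\section{Preliminaries}\label{secpre}

Our conventions are those of \cite{BegMa,LirMa}. Let $(\Omega,\extd)$ be a $*$-differential calculus on a $*$-algebra $A$. A bimodule connection is a linear map $\nabla:\Omega^1\to\Omega^1\tens_A\Omega^1$ such that
\[ \nabla(a\eta)=\extd a\tens\eta+a\nabla\eta,\qquad \nabla(\eta a)=(\nabla\eta)a+\sigma(\eta\tens\extd a)\]
for a bimodule endomorphism $\sigma$ of $\Omega^1\tens_A\Omega^1$, which is then determined by $\nabla$. It is a QLC for a metric $g\in\Omega^1\tens_A\Omega^1$ if
\[ \wedge\nabla=\extd,\qquad \nabla g:=(\nabla\tens\id)g+(\sigma\tens\id)(\id\tens\nabla)g=0,\]
and it is $*$-preserving if $\nabla\circ *=\sigma\circ\flip(*\tens*)\circ\nabla$. For a left connection and a bimodule map $\sigma$, the right Leibniz rule, the torsion condition and the $*$-condition can each be checked on a left basis of $\Omega^1$.

\subsection{The fuzzy sphere and its constant coefficient QLC}

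Fix a real $\lambda_p\ne0,\pm1$. The algebra $A=\C_\lambda[S^2]$ has self-adjoint generators with
\[ [x_i,x_j]=2\imath\lambda_p\eps_{ijk}x_k,\qquad \sum_ix_i^2=1-\lambda_p^2.\]
Its centre is $\C$, and $1,x_1,x_2,x_3$ are linearly independent. The calculus has a central, self-adjoint, anticommuting basis $s^1,s^2,s^3$ of 1-forms, and
\[ \extd a=[\theta,a],\qquad \theta=\tfrac{1}{2\imath\lambda_p}x_is^i,\qquad \extd s^i=-\tfrac12\eps_{ijk}s^j\wedge s^k.\]
A metric is $g=g_{ij}s^i\tens s^j$ with $g_{ij}$ real, symmetric and invertible. By \cite[Prop.~3.4]{LirMa},
\[ \nabla_0s^i=-\tfrac12g^{il}\big(2\eps_{lkm}g_{mj}+\Tr(g)\eps_{ljk}\big)s^j\tens s^k\]
is a QLC, with $\sigma$ the flip on the basis.

Let $V$ be the complex span of the $s^i$, with the bilinear form $(s^i,s^j)=g^{ij}$, so that $\Omega^1\tens_A\Omega^1=A\tens V\tens V$. Rotating the $x_i$ and $s^i$ together, we may and do assume that $g={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$. Choosing complex square roots, $e_i=\sqrt{\lambda_i}\,s^i$ is an orthonormal basis of $V$, and $g=e_i\tens e_i$. We write $\theta=\theta_ie_i$. Indices on eigenvalues do not count towards the summation convention. The operator $\mu=\Tr(g)\id-2g$ acts by $\mu e_i=\mu_ie_i$, where
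\[ \mu_i=\lambda_j+\lambda_k-\lambda_i,\qquad \mu_i+\mu_j=2\lambda_k\ne0\qquad(i,j,k\ \text{distinct}).\]
In particular, at most one $\mu_i$ vanishes. In this basis,
\begin{equation}\label{omega} \nabla_0e_i=\omega_{ijk}e_j\tens e_k,\qquad \omega_{ijk}=-\frac{\eps_{ijk}\mu_j}{2\sqrt{\lambda_1}\sqrt{\lambda_2}\sqrt{\lambda_3}}=-\omega_{kji}.\end{equation}

\subsection{Symmetric tensors}

We write $S^kV\subset V^{\tens k}$ for the totally symmetric tensors. For $p,q\in V$ we put $p^k=p^{\tens k}$ and $p\odot q=p\tens q+q\tens p$. For $C\in S^3V$ and $v\in V$, let $C_v\in S^2V$ be the contraction of $C$ with $(v,\ )$. For a subspace $U\subseteq S^2V$, set
\[ U^{(1)}=\{C\in S^3V\ |\ C_v\in U\ \text{for all}\ v\in V\}.\]
A bar denotes the complex conjugation of $V$ that fixes the $s^i$. It extends to tensors and linear maps, and acts by $*$ on coefficients in $A$.

\section{Moduli of all QLCs on the fuzzy sphere}\label{secqlc}

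\subsection{Reduction to an idempotent}

We start by separating the equations into a quadratic part for the braiding and a linear part for the constant terms.

\begin{proposition}\label{idem} For any metric, the QLCs are exactly
\begin{equation}\label{nabla} \nabla v=\nabla_0v+2P(v\tens\theta)+\beta_v\quad(v\in V),\qquad \sigma|_{V\tens V}=\flip-2P,\end{equation}
where $P$ is an endomorphism of $V\tens V$ and $\beta\in S^3V$, subject to:
\begin{enumerate}
\item[(a)] $P(v\tens e_j)=T^j_v$ for tensors $T^j\in S^3V$ such that $\mu_jT^j_{ikl}$ is symmetric in all four indices;
\item[(b)] $P^2=P$;
\item[(c)] $\beta\in U^{(1)}$, where $U\subseteq S^2V$ is the image of $P$.
\end{enumerate}
The pair $(P,\beta)$ is determined by $\nabla$, and $\nabla$ is $*$-preserving if and only if $\bar P=P$ and $\bar\beta=-\beta$.
\end{proposition}
\begin{proof} Any left connection is $\nabla e_i=(\omega_{ikl}+\Phi_{ikl})e_k\tens e_l$ with $\Phi_{ikl}\in A$. A bimodule map preserves central elements, so any candidate for $\sigma$ has the form
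\[ \sigma(e_i\tens e_j)=e_j\tens e_i-2P(e_i\tens e_j),\qquad P(e_i\tens e_j)=T^j_{ikl}e_k\tens e_l,\quad T^j_{ikl}\in\C.\]
The right Leibniz rule reads $\sigma(e_i\tens\extd a)=\extd a\tens e_i+[a,\nabla e_i]$. Since $\extd a=[\theta_j,a]e_j$, this says that $\Phi_{ikl}-2T^j_{ikl}\theta_j$ commutes with every $a$. Hence the bimodule connections are given by
\begin{equation}\label{Phi} \Phi_{ikl}=2T^j_{ikl}\theta_j+\beta_{ikl},\qquad\beta_{ikl}\in\C,\end{equation}
and $T,\beta$ are unique because $1,\theta_1,\theta_2,\theta_3$ are independent.

Torsion vanishes if and only if $\Phi_{ikl}=\Phi_{ilk}$. Using (\ref{omega}), the coefficient of $e_k\tens e_m\tens e_n$ in $\nabla g=0$ is
\begin{equation}\label{metric} \Phi_{nkm}+\Phi_{mkn}=2T^j_{ikm}(\omega_{ijn}+\Phi_{ijn}).\end{equation}
For zero torsion, the first term and the right hand side are symmetric in $k,m$, hence so is $\Phi_{mkn}$. Thus for a QLC, $\Phi$ is totally symmetric, or equivalently $T^j,\beta\in S^3V$. Assume this from now on. Torsion then vanishes, and (\ref{metric}) becomes
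\[ (\id-P)\Phi_{e_n}=Pw_n,\qquad w_n:=\omega_{ijn}e_i\tens e_j=-\flip\nabla_0e_n.\]
The coefficient of $\theta_j$ here is $(\id-P)P(e_n\tens e_j)=0$, which is (b). The constant term is $(\id-P)\beta_{e_n}=Pw_n$. Given (b), its two sides lie in the kernel and the image of $P$ respectively, so they must vanish separately. Vanishing of the left side is (c). Vanishing of the right side is $\sum_{i,j}\eps_{ijn}\mu_jT^j_{ikl}=0$, which is the remaining symmetry in (a).

For reality, take $v=\bar v$. As $\nabla_0v$ is real and $Pw_n=0$, we have $\sigma\,\flip\,\overline{\nabla_0v}=\nabla_0v$. The condition is therefore $\Phi_v=\sigma\overline{\Phi_v}$. On $S^2V$, $\sigma=\id-2P$ is an involution, and $\sigma\Phi_v=-\Phi_v$ since $\Phi_v\in A\tens U$. So the condition is $\overline{\Phi_v}=-\Phi_v$. Since $\bar\theta=-\theta$, this is equivalent to $\bar P=P$ and $\bar\beta=-\beta$.
\end{proof}

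We call $r=\dim U=\Tr P$ the \emph{rank} of the QLC. This already settles the question of uniqueness.

\begin{corollary}\label{nonunique} Let $g$ be any metric, diagonalised as above.
\begin{enumerate}
\item For any $I\subseteq\{1,2,3\}$ and $b_i\in\R$, there is a $*$-preserving QLC
\[ \nabla s^i=\nabla_0s^i+\frac{x_i+b_i}{\imath\lambda_p}\,s^i\tens s^i\quad(i\in I,\ \text{no sum}),\qquad\nabla s^i=\nabla_0s^i\quad(i\notin I).\]
\item $\nabla_0$ is the only isolated point of the space of QLCs.
\item Every other QLC has, in one of its Christoffel symbols defined by $\nabla s^i=-\frac12\Gamma^i{}_{kl}s^k\tens s^l$, a coefficient of some $x_j$ of modulus at least $2/(9|\lambda_p|)$.
\end{enumerate}
\end{corollary}
\begin{proof} (1) Take $T^i=e_i^3$ for $i\in I$ and $T^i=0$ otherwise. Then $P$ is the coordinate projection onto the span of the $s^i\tens s^i$ with $i\in I$. Take for $\beta$ an imaginary combination of the corresponding $s^i\tens s^i\tens s^i$.

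(2) The integer $\Tr P$ is locally constant and vanishes only at $\nabla_0$. If $P\ne0$, then some $T^j$ is a nonzero element of $U^{(1)}$, and we can add any multiple of it to $\beta$.

(3) By (\ref{nabla}), the coefficients of $x_j$ in $\Gamma^i{}_{ij}$, for the nine pairs $(i,j)$, add up to $2\imath r/\lambda_p$.
\end{proof}

In (1), $\sigma(s^i\tens s^j)=\pm s^j\tens s^i$ with the minus sign only for $i=j\in I$. So neither $\sigma^2=\id$ nor the braid relations would restore uniqueness. By (3), requiring the coefficients to stay bounded as $\lambda_p\to0$ does restore it. In particular, on the fuzzy sphere itself, the $O(\lambda_p)$ corrections to the flip allowed by \cite[Lemma~3.1]{LiuMa} must vanish for small $\lambda_p$ if $\nabla$ is a QLC.

\subsection{Admissible subspaces}

It remains to solve (a) and (b). Until Section~\ref{secsing} we assume $\det\mu\ne0$. We then have a second nondegenerate symmetric form on $V$, and one on $V\tens V$,
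\[ \<v,w\>=(v,\mu^{-1}w),\qquad L(v\tens w,v'\tens w')=(v,v')\<w,w'\>.\]
The restriction of $L$ to $S^2V$ is unchanged if the two forms on $V$ are swapped, and we write $b,b'$ for these two forms taken in either order. Orthogonality of 2-tensors always refers to $L$.

If $L$ is nondegenerate on $U\subseteq S^2V$, let $R_U\in U\tens U$ be the inverse of $L|_U$. We call $U$ \emph{admissible} if it is nondegenerate and $R_U$ is totally symmetric as an element of $V^{\tens4}$.

\begin{lemma}\label{adm} The solutions of {\rm(a)} and {\rm(b)} are the orthogonal projections $P_U$ of $V\tens V$ onto the admissible subspaces $U$.
\end{lemma}
\begin{proof} Condition (a) says that $P(X)=(L(X,\ )\tens\id)R$ for some $R\in S^4V$, namely $R_{ijkl}=\mu_jT^j_{ikl}$. Such a $P$ is self-adjoint for $L$ and has image in $S^2V$. A self-adjoint idempotent is the orthogonal projection onto a nondegenerate subspace $U$, and the tensor $R$ of that projection is $R_U$.
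\end{proof}

An orthogonal sum of admissible subspaces is admissible. In the other direction, the inverse of a block diagonal matrix is block diagonal, so
\begin{equation}\label{split}\begin{gathered} U=\oplus_\alpha U_\alpha,\quad R_U=\textstyle\sum_\alpha R_\alpha,\quad R_\alpha\in U_\alpha\tens U_\alpha\\ \Longrightarrow\quad\text{the sum is orthogonal and}\ R_\alpha=R_{U_\alpha}.\end{gathered}\end{equation}
We deal first with the two largest dimensions.

\begin{lemma}\label{five} $S^2V$ is not admissible. An admissible subspace of dimension $5$ exists if and only if $\det\mu+4\det g=0$, and is then the spin $2$ subspace
\[ U_{\rm ex}=\{X_{ij}s^i\tens s^j\ |\ X=X^t,\ \Tr X=0\}.\]
\end{lemma}
\begin{proof} In this proof $i,j,k$ are distinct and all sums are shown. A symmetric element $R$ of $S^2V\tens S^2V$ is totally symmetric if and only if $R_{iijj}=R_{ijij}$ and $R_{iijk}=R_{ijik}$ for all such $i,j,k$. The $e_i^2$ and $e_i\odot e_j$ form an orthogonal basis of $S^2V$, with squared lengths $1/\mu_i$ and $1/\kappa_k$, where $\kappa_k=\mu_i\mu_j/(2\lambda_k)$. So $S^2V$ is nondegenerate and $R=R_{S^2V}$ has
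\[ R_{ijij}=\kappa_k\ne0,\qquad R_{iijj}=R_{iijk}=R_{ijik}=0.\]
This proves the first claim.

A nondegenerate hyperplane is $U=q^\perp$ for some $q\in S^2V$ with $L(q,q)=1$, and then $R_U=R_{S^2V}-q\tens q$. This is totally symmetric if and only if
\[ q_{ii}q_{jj}-q_{ij}^2=-\kappa_k,\qquad q_{ii}q_{jk}=q_{ij}q_{ik},\]
that is, the adjugate of $q$ is $-{\rm diag}(\kappa_1,\kappa_2,\kappa_3)$. This forces $q$ to be invertible and diagonal, and the two solutions are $q_{kk}=c\lambda_k\mu_k$ with $c^2=-1/(2\det g)$. For these,
\[ L(q,q)=c^2\sum_k\lambda_k^2\mu_k=-\frac{\det\mu+2\det g}{2\det g},\]
which equals $1$ exactly under the stated condition. Finally, $L(q,s^m\tens s^n)=c\,\delta_{mn}$, so $q^\perp=U_{\rm ex}$.
\end{proof}

For smaller dimensions, we need to rule out one degenerate position.

\begin{lemma}\label{plane} An admissible $U$ of dimension at most $4$ does not contain $S^2W$ for any $2$-dimensional $W\subset V$.
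\end{lemma}
\begin{proof} Suppose first that $U=S^2W$. The form $(\ ,\ )$ is nondegenerate on $W$, since the square of a vector in its radical would lie in the radical of $L|_U$. Choose a basis of $W$ with $(p,p)=(q,q)=0$ and $(p,q)=1$, and let $a_0=\<p,p\>$, $a_1=\<p,q\>$, $a_2=\<q,q\>$. In the basis $p^2,p\odot q,q^2$,
\[ L|_U=\begin{pmatrix}0&a_0&a_1\\a_0&2a_1&a_2\\a_1&a_2&0\end{pmatrix},\qquad\det L|_U=2a_1(a_0a_2-a_1^2).\]
Total symmetry needs the $(1,3)$ and $(2,2)$ cofactors to agree, that is, $a_0a_2-2a_1^2=-a_1^2$. This makes the determinant zero, so $S^2W$ is not admissible.

Now suppose that $U\supset S^2W$ has dimension $4$, and write $W=\ker\ell$. Contraction with $\ell$ maps $U$ onto a line $\C p$, say by $X\mapsto\psi(X)p$, where $\ker\psi=S^2W$. The contraction of $R_U$ with $\ell$ is totally symmetric and lies in $p\tens S^2V$, so it is a multiple of $p^3$. Thus $(\psi\tens\id)R_U=cp^2$, with $c\ne0$ by nondegeneracy.

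If $\ell(p)\ne0$, we may take $\ell(p)=1$. Then $U=S^2W\oplus\C p^2$ and $R_U-cp^4\in S^4W$. By (\ref{split}), $S^2W$ is admissible, a contradiction.

If $\ell(p)=0$, then $U=S^2W\oplus\C\,p\odot n$ for any $n\notin W$. The identity $(\psi\tens\id)R_U=cp^2$ means that $L(cp^2,\ )=\psi$ on $U$. Hence $(p,w)\<p,w\>=0$ for all $w\in W$, so $b(p,W)=0$ for one of the two forms. Also
\[ 0\ne L(p^2,p\odot n)=b(p,n)b'(p,p).\]
We can therefore complete $p$ to a basis $p,q$ of $W$ with $b'(p,q)=0$. Here $b(q,q)\ne0$, since $b$ cannot vanish on a plane, so we can choose $n$ with $b(q,n)=0$. In the basis $p^2,p\odot q,q^2,p\odot n$ of $U$, each of $p\odot q$ and $q^2$ is now orthogonal to the other three elements. So the $p\tens q\tens p\tens q$ component of $R_U$ is nonzero and its $p\tens p\tens q\tens q$ component is zero, contradicting total symmetry.
\end{proof}

\subsection{Classification for invertible $\mu$}

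We define a \emph{block} of type $1,2,3$ or $4$, based at $p\in V$, to be a subspace of the corresponding form below.
\begin{enumerate}
\item $\C p^2$, where $(p,p)\<p,p\>\ne0$.
\item $\spn\{p^2,\ p\odot q\}$, where $b(p,p)=0$, $b(p,q)\ne0$ and $b'(p,p)\ne0$.
\item $\spn\{p^2,\ p\odot q,\ q^2+p\odot n\}$, where $b(p,p)=b(p,q)=0$, $b(q,q)=b(p,n)\ne0$ and $b'(p,p)\ne0$.
\item $\spn\{p^2,\ p\odot q_1,\ p\odot q_2,\ q_1\odot q_2\}$, where $p,q_1,q_2$ is a basis of $V$ with $(p,p)=(p,q_1)=0$ and $\<p,p\>=\<p,q_2\>=0$.
\end{enumerate}
Geometrically, the two forms define two conics in the projective plane of $V$. Type 1 is a point on neither conic. Type 2 is a point on just one of them, together with a transverse direction. There is one block of type 3 at each point lying on just one conic, and one of type 4 at each transverse intersection.

To treat these together, let $B$ be a finite-dimensional commutative algebra and $u\in V\tens B$. Then $u^k\in S^kV\tens B$, and we let $U_k(u)\subseteq S^kV$ be the span of its coefficients in a basis of $B$. The blocks are the spaces $U_2(u)$ for
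\begin{equation}\label{blocks}\begin{array}{lll}
(1)&u=p,&B=\C,\\
(2)&u=p+tq,&B=\C[t]/(t^2),\\
(3)&u=p+tq+t^2n,&B=\C[t]/(t^3),\\
(4)&u=p+t_1q_1+t_2q_2,\qquad&B=\C[t_1,t_2]/(t_1^2,t_2^2).
\end{array}\end{equation}
A prime on $u$ or $t$ will indicate the second factor of $B\tens B$, and we set
\[ \Lambda=(u,u')\<u,u'\>\in B\tens B.\]
A functional $\phi$ on $B$ is Frobenius if the form $\phi(a\tilde a)$ is nondegenerate, and we then write $\Delta_\phi\in B\tens B$ for the inverse of this form. If $u^2=X_i\tens a_i$ for a basis $a_i$ of $B$, then
\[ \Lambda=L(X_i,X_j)\,a_i\tens a_j,\qquad\phi(u^4)=\phi(a_ia_j)\,X_i\tens X_j.\]
It follows that
\begin{equation}\label{frob} \Lambda=\Delta_\phi\quad\Longleftrightarrow\quad\begin{array}{l}U=U_2(u)\ \text{is nondegenerate},\\ \dim U=\dim B\ \text{and}\ R_U=\phi(u^4),\end{array}\end{equation}
since both sides say that the matrices $L(X_i,X_j)$ and $\phi(a_ia_j)$ are mutually inverse. When this holds, $U$ is admissible.

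\begin{lemma}\label{local} Every block is admissible, with dimension equal to its type. Conversely, let $B$ be local of dimension at most $4$ and generated by the components of $u$, with $\ell(u)=1$ for some $\ell\in V^*$. If $\Lambda=\Delta_\phi$ for a Frobenius functional $\phi$, then $(B,u)$ is as in {\rm(\ref{blocks})} and $U_2(u)$ is a block.
\end{lemma}
\begin{proof} A local Frobenius algebra has 1-dimensional socle. In dimension at most $4$, either its maximal ideal $\mathfrak m$ is principal, or $\mathfrak m/\mathfrak m^2$ has dimension $2$ and the product is a nondegenerate form on it with values in the line $\mathfrak m^2$. So $B$ is one of the following, where $\Delta$ belongs to the functional that takes the coefficient of the top monomial:
\begin{align*} B&=\C[t]/(t^m),\quad m\le4,&\Delta&=\textstyle\sum_{k=0}^{m-1}t^k\,t'^{\,m-1-k},\\
B&=\C[t_1,t_2]/(t_1^2,t_2^2),&\Delta&=y_1y_2,\quad y_i:=t_i+t_i'.\end{align*}
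The possible $\Delta_\phi$ are $(a\tens1)\Delta$ with $a$ a unit. A necessary condition for $\Lambda=\Delta_\phi$ is therefore that the lowest degree part of $\Lambda$ is a nonzero multiple of $\Delta$.

For the algebras in (\ref{blocks}), this condition is also sufficient. Indeed, $\Lambda$ is invariant under exchanging the two factors, and the invariant elements of degree higher than $\Delta$ are spanned in cases (2), (3), (4) respectively by
\begin{gather*} tt'=t\Delta;\qquad t^2t'+tt'^2=t\Delta,\quad t^2t'^2=t^2\Delta;\\ t_1t_1'y_2=t_1\Delta,\quad t_2t_2't_1+t_2t_2't_1'=t_2\Delta,\quad t_1t_2t_1't_2'=t_1t_2\Delta.\end{gather*}
It remains to compute lowest degree parts. For $B=\C$, the condition is that of type 1.

Let $B=\C[t]/(t^m)$ with $m\ge2$, and $u=p+tq+t^2n+\cdots$. The hypotheses make $p,q$ independent. Terms of total degree less than $m$ can be computed in the polynomial ring. For either form $b$, the lowest part of $b(u,u')$ is the first nonzero member of the list
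\[ b(p,p),\qquad b(p,q)(t+t'),\qquad b(p,n)(t^2+t'^2)+b(q,q)tt'.\]
If the first two vanish then $b(q,q)\ne0$, since $b$ cannot vanish on a plane. The lowest parts for $b$ and $b'$ must multiply to a multiple of $\Delta$. For $m=2$, their degrees are $1$ and $0$, which is the type 2 condition. For $m=3$, $\Delta=t^2+tt'+t'^2$ is not divisible by $t+t'$, so the degrees are $2$ and $0$ and $b(q,q)=b(p,n)$, which is the type 3 condition. For $m=4$, $\Delta=(t+t')(t^2+t'^2)$ would need a quadratic lowest part with $b(q,q)=0$, so there is no solution.

In the last case, $u=p+t_1q_1+t_2q_2+t_1t_2n$, where $q_1,q_2$ is a basis of $\ker\ell$ and $n\in\ker\ell$. Adding multiples of $t_1t_2$ to the $t_i$ preserves the relations and lets us take $n=0$. The lowest part of $b(u,u')$ is $b(p,p)$ if this is nonzero, and otherwise it is $b(p,q_1)y_1+b(p,q_2)y_2\ne0$. Since $y_1^2,y_1y_2,y_2^2$ are independent, the condition holds exactly when one lowest part is a multiple of $y_1$ and the other is a multiple of $y_2$. Up to relabelling, this is the type 4 condition.
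\end{proof}

We are now in a position to give the classification.

\begin{theorem}\label{main} Let $g$ be any metric with $\det\mu\ne0$. Its QLCs are, without repetition,
\[ \nabla v=\nabla_0v+2P_U(v\tens\theta)+\beta_v,\qquad\beta\in U^{(1)},\]
where $U$ is one of the following.
\begin{enumerate}
\item[(i)] An orthogonal sum $\oplus_\alpha U_2(u_\alpha)$ of blocks, of total dimension $0\le r\le4$. The blocks are determined by $U$, and $U^{(1)}=\oplus_\alpha U_3(u_\alpha)$ has dimension $r$.
\item[(ii)] The space $U_{\rm ex}$, which occurs if and only if $\det\mu+4\det g=0$. Here $U^{(1)}$ is the $7$-dimensional space of symmetric $3$-tensors that are traceless in the basis $s^i$.
\end{enumerate}
The connection is $*$-preserving if and only if $\bar U=U$ and $\bar\beta=-\beta$.
\end{theorem}
\begin{proof} By Proposition~\ref{idem} and Lemma~\ref{adm}, we have to find the admissible subspaces, and the reality statement follows because $L$ is real. Lemma~\ref{five} covers $r\ge5$, where the form of $U^{(1)}$ is immediate. The spaces in (i) are admissible by Lemma~\ref{local}. So let $U$ be admissible with $1\le r\le4$.

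Let $\CS=\oplus_k\CS_k$ be the algebra of polynomial functions on $V$. Identify $S^kV$ with $\CS_k^*$, so that $p^k$ is evaluation at $p$. The annihilator $N\subset\CS_2$ of $U$ has dimension at least $2$, and it is the radical of the form $R_U(f\tilde f)$ on $\CS_2$. No linear form divides all of $N$, for otherwise $U$ would contain $S^2W$ with $W$ its kernel, contrary to Lemma~\ref{plane}. Given $0\ne f_1\in N$, the elements of $N$ sharing a factor with $f_1$ therefore lie in at most two proper subspaces. Choose $f_2\in N$ outside these.

The coprime quadrics $f_1,f_2$ have finitely many common projective zeros. Choose $\ell\in\CS_1$ vanishing at none of them, so that $f_1,f_2,\ell$ is a regular sequence. The graded pieces of $\CS/(f_1,f_2)$ have dimensions $1,3,4,4,\dots$, and multiplication by $\ell$ is injective. Hence each piece of degree $k\ge2$ maps isomorphically onto the algebra
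\[ B_0=\CS/(f_1,f_2,\ell-1).\]
As $R_U$ annihilates $f_1\CS_2+f_2\CS_2$, it defines a functional $\phi$ on $B_0$. The radical $J$ of the form $\phi(a\tilde a)$ is an ideal whose preimage in $\CS_2$ is $N$. Thus
\[ B=B_0/J=\CS/(N,\ell-1)\]
has dimension $r$, and $\phi$ descends to a Frobenius functional on it. The quotient map $\CS\to B$ is evaluation at some $u\in V\tens B$, whose components generate $B$ and for which $\ell(u)=1$. By construction, $U=U_2(u)$ and $R_U=\phi(u^4)$.

Moreover, $N\CS_1$ contains $f_1\CS_1+f_2\CS_1$ and maps onto $J$, so it is the kernel of the surjection $\CS_3\to B$. Its annihilator is $U^{(1)}$, which is therefore $U_3(u)$ and has dimension $r$.

Now write $B=\prod_\alpha B_\alpha$ with $B_\alpha$ local, and let $u_\alpha,\phi_\alpha$ be the components of $u,\phi$. Then $U_k(u)=\oplus_\alpha U_k(u_\alpha)$ for $k=2,3$, and $R_U=\sum_\alpha\phi_\alpha(u_\alpha^4)$. By (\ref{split}), the $U_2(u_\alpha)$ are mutually orthogonal and each obeys (\ref{frob}). They are blocks by Lemma~\ref{local}.

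For uniqueness, let $U=\oplus_\gamma U_2(\tilde u_\gamma)$ be any decomposition into blocks, with algebras $\tilde B_\gamma$. Evaluation at $\tilde u_\gamma$ kills $N$, so $\ell$ does not vanish at its base point. Multiplying $\tilde u_\gamma$ by a unit, which does not change $U_k(\tilde u_\gamma)$, we may take $\ell(\tilde u_\gamma)=1$. Evaluation then gives an algebra map $B\to\prod_\gamma\tilde B_\gamma$. Its transpose is the bijection $\oplus_\gamma U_2(\tilde u_\gamma)\to U$, so it is an isomorphism. The decomposition is thus the one given by the local factors of $B$.
\end{proof}

Two blocks with data $u,\tilde u$ are orthogonal precisely when $(u,\tilde u)\<u,\tilde u\>=0$ in $B\tens\tilde B$. When all blocks have type 1, we have vectors $p_1,\dots,p_r$, null for neither form, such that \emph{each pair is orthogonal for at least one of the two forms}. Normalising to $(p_\alpha,p_\alpha)=1$, the connection is
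\begin{equation}\label{simple} \nabla v=\nabla_0v+\sum_{\alpha=1}^rf_\alpha\,(p_\alpha,v)\,p_\alpha\tens p_\alpha,\qquad f_\alpha=\frac{2\<p_\alpha,\theta\>}{\<p_\alpha,p_\alpha\>}+\beta_\alpha,\quad\beta_\alpha\in\C.\end{equation}
Configurations of four such vectors have a single normal form. Let $\times$ denote the cross product in the basis $e_i$.

\begin{lemma}\label{four} Up to order and scale, the base vectors of four orthogonal blocks of type $1$ are
\[ y\times\mu^{-1}z,\quad y,\quad z,\quad z\times\mu^{-1}y,\]
where $y,z$ are orthonormal for $(\ ,\ )$ and
\begin{equation}\label{quad} (y,\mu z)(y,\mu^{-1}z)=1.\end{equation}
Every such pair $y,z$ occurs, provided that the four vectors are null for neither form.
\end{lemma}
\begin{proof} The four base vectors are pairwise non-proportional, and no three lie in a plane by Lemma~\ref{plane}. So we may scale them to have sum zero. For each form, their Gram matrix then has kernel $\C(1,1,1,1)$. The graph of its nonzero off-diagonal entries is connected, since the indicator vector of any component lies in the kernel. The two graphs share no edge, so they are complementary spanning trees on four vertices. The complement of a star is disconnected, hence both are paths.

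We can therefore label the vectors so that the pairs $12,23,34$ are orthogonal for $(\ ,\ )$ and the pairs $13,24,14$ for $\<\ ,\ \>$. Rescale $p_2,p_3$ to unit vectors $y,z$. Here $\mu^{-1}z$ is not a multiple of $y$, since $\<z,z\>\ne0$, and likewise with $y,z$ exchanged. So the conditions for $12,13,34,24$ give $p_1,p_4$ as stated. The remaining pair gives (\ref{quad}), because
\[ \det(\mu)\<p_1,p_4\>=(y\times\mu^{-1}z,\ \mu z\times y)=(y,\mu z)(y,\mu^{-1}z)-1.\]
The same computation proves the converse.
\end{proof}

The exceptional case (ii) occurs even in Euclidean signature. For example, $g={\rm diag}(1,1,t)$ has $\det\mu+4\det g=t(4+2t-t^2)$. At $t=1+\sqrt5$, it therefore carries a family of $*$-preserving QLCs of rank $5$ with seven real parameters.

\subsection{Classification for singular $\mu$}\label{secsing}

For the remaining metrics we may take $\mu_3=0$, so that $\mu$ is invertible on $W=\spn\{e_1,e_2\}$. The form $\<\ ,\ \>$ is then defined on $W$, the form $L$ on $W\tens W$, and we can speak of admissible subspaces $U_0\subseteq S^2W$. Our classification of admissible subspaces of dimension at most $4$ used only that the two forms on $V$ are symmetric and nondegenerate. Extending $\<\ ,\ \>$ to such a form on $V$, and using Lemma~\ref{plane}, we find that
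\begin{equation}\label{binary}\begin{gathered} U_0\ \text{is zero, a block of type 1 or 2, or an orthogonal sum}\\ \text{of two blocks of type 1, with all vectors in}\ W.\end{gathered}\end{equation}
A subscript $W$ will denote the part of a tensor with all indices in $\{1,2\}$, and we identify self-adjoint operators on $V$ with elements of $S^2V$ using $(\ ,\ )$.

\begin{proposition}\label{sing} If $\mu_3=0$, the solutions of {\rm(a)} and {\rm(b)} correspond bijectively to triples $(U_0,E,c)$ as follows. The space $U_0$ is as in {\rm(\ref{binary})}. The subspace $E\subseteq V$ is nondegenerate for $(\ ,\ )$, with orthogonal projection $\Pi$. The tensor $c\in S^3W$ obeys the linear conditions
\begin{equation}\label{lin} K(E)\perp U_0,\quad K(\ker\Pi)\subseteq U_0,\qquad\text{where}\quad K(v)=c_{v_W}+(v,e_3)\Pi_W.\end{equation}
If $C\in S^3V$ is the unique tensor with $C_W=c$ and $C_{e_3}=\Pi$, then
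\[ P(v\tens w)=P_{U_0}(v_W\tens w_W)+(w,e_3)\,C_v,\qquad U=U_0\oplus\{C_v\ |\ v\in E\}.\]
The rank is $\dim U_0+\dim E\le4$.
\end{proposition}
\begin{proof} Condition (a) now says that $C=T^3$ is arbitrary and that $\mu_jT^j_{ikl}$ is an element of $S^4W$. As in Lemma~\ref{adm}, the latter defines an operator $P_0$ on $W\tens W$, and $P$ has the stated form with $P_0$ in place of $P_{U_0}$. Giving $C$ is the same as giving an arbitrary self-adjoint $\Pi=C_{e_3}$ and an arbitrary $c=C_W$, and then $(C_v)_W=K(v)$.

Condition (b) says that $P$ fixes the image of $P_0$ and every $C_v$. The first requirement is $P_0^2=P_0$, that is, $P_0=P_{U_0}$ with $U_0$ admissible. The second is
\[ P_0K(v)+C_{\Pi v}=C_v.\]
An equation in $S^2V$ is equivalent to its contraction with $e_3$ together with its $W$ part. Here these are $\Pi^2=\Pi$ and $P_0K+K\Pi=K$. On the image $E$ and the kernel of $\Pi$, the latter gives the two conditions (\ref{lin}). For $v\in\ker\Pi$ we have $C_v=K(v)\in U_0$, while for $v\in E$ the contraction of $C_v$ with $e_3$ is $v$. This gives $U$ and its dimension.

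Since $\dim U_0\le2$, the bound on the rank needs proof only for $E=V$. In that case $K(e_3)=e_1^2+e_2^2$ is orthogonal to $U_0$. But $L(e_1^2+e_2^2,v\tens w)=\<v,w\>$, and this functional is nonzero on every block of type 1 or 2. Hence $U_0=0$.
\end{proof}

For example, $E=0$ allows any $U_0$ and any $c\in U_0^{(1)}$, while $E=V$ forces $U_0=0$ and leaves $c$ free. Together with Proposition~\ref{idem} and Theorem~\ref{main}, this accounts for every QLC of every metric.

\section{Euclidean metrics and curvature}\label{seceuc}

\subsection{$*$-preserving QLCs}

The classification is simplest when $\mu$ is positive definite. This means that the eigenvalues of $g$ are positive and obey the strict triangle inequalities, which includes all metrics near the round one.

\begin{proposition}\label{real} Suppose that $\mu_1\ge\mu_2\ge\mu_3>0$. The $*$-preserving QLCs are exactly the connections {\rm(\ref{simple})} with the $p_\alpha$ real and the $\beta_\alpha$ imaginary. Ranks $0,1,2,3$ always occur, higher ranks than $4$ never occur, and rank $4$ occurs if and only if
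\[ (\mu_1-\mu_2)(\mu_2-\mu_3)\ge4\mu_2\sqrt{\mu_1\mu_3}.\]
\end{proposition}
\begin{proof} Case (ii) of Theorem~\ref{main} is excluded because $\det\mu+4\det g>0$. If $\bar U=U$, then conjugation permutes the blocks, by their uniqueness. Both forms are positive definite, so $L(p^2,\bar p^2)=(p,\bar p)\<p,\bar p\>>0$ for $p\ne0$. A block is thus never orthogonal to its conjugate, and so equals it. Its base point is then real and lies on neither conic, so the block has type 1. This gives the first statement, and Corollary~\ref{nonunique} supplies ranks up to $3$.

The four vectors in Lemma~\ref{four} are nonzero and real whenever $y,z$ are real and orthonormal. So rank $4$ occurs if and only if $F=(y,\mu z)(y,\mu^{-1}z)$ takes the value $1$ on such a pair. These pairs form a compact connected set on which $F$ takes the value $0$, so the condition is $\max F\ge1$. Now
\[ F=\Big(\sum_i\mu_id_i\Big)\Big(\sum_id_i/\mu_i\Big),\]
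where $d$ is the diagonal of $\frac12(yz^t+zy^t)$. This matrix runs over all real symmetric matrices with eigenvalues $\frac12,0,-\frac12$. By the Schur--Horn theorem \cite{Hor}, the diagonals of real symmetric matrices with a given spectrum fill the convex hull of the permutations of that spectrum. Here this is a hexagon centred at $0$.

As $F$ is homogeneous in $d$, a positive maximum is attained on an edge. There $(d_i,d_j,d_k)=\pm\frac12(t,1-t,-1)$ with $0\le t\le1$, and
\[ 4F=\big(t\mu_i+(1-t)\mu_j-\mu_k\big)\Big(\frac t{\mu_i}+\frac{1-t}{\mu_j}-\frac1{\mu_k}\Big).\]
If $\mu_k$ is a largest or a smallest eigenvalue, the product is at most $0$. This leaves $\mu_1>\mu_2>\mu_3$ and $(i,j,k)=(1,3,2)$, for which
\[ 4F=\frac{(\mu_1-\mu_3)^2}{\mu_1\mu_3}(t-t_0)(t_1-t),\qquad t_0=\frac{\mu_2-\mu_3}{\mu_1-\mu_3},\quad t_1=\frac{\mu_1}{\mu_2}t_0.\]
Both roots lie in $[0,1]$, and the maximum is at their midpoint. In all cases, therefore,
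\[ \max F=\frac{(\mu_1-\mu_2)^2(\mu_2-\mu_3)^2}{16\mu_1\mu_2^2\mu_3}.\qedhere\]
\end{proof}

For the round metric $g_{ij}=\delta_{ij}$, the two forms coincide. The complete list of $*$-preserving QLCs is then
\begin{equation}\label{round} \nabla s^i=-\tfrac12\eps_{ijk}s^j\tens s^k+\sum_{\alpha=1}^r\frac{n_\alpha\cdot x+b_\alpha}{\imath\lambda_p}\,(n_\alpha)_i\,(n_\alpha\cdot s)\tens(n_\alpha\cdot s),\end{equation}
where $0\le r\le3$, the $n_\alpha\in\R^3$ are orthonormal and $b_\alpha\in\R$. Those of rank $r$ form a real vector bundle of rank $r$ over the space of unordered $r$-tuples of perpendicular lines. The moduli space thus has four connected components, of dimensions $0,3,5,6$, and $\nabla_0$ is its only rotationally invariant point.

\subsection{Ricci scalar}

Following \cite{LirMa}, we take $R_\nabla=(\extd\tens\id-\id\wedge\nabla)\nabla$ and define the Ricci tensor by means of the antisymmetric lift of 2-forms. Explicitly, if
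\[ R_\nabla e_i=\tfrac12F_{in,km}\,e_k\wedge e_m\tens e_n,\qquad F_{in,km}=-F_{in,mk},\]
then ${\rm Ricci}=\frac12F_{in,im}e_m\tens e_n$ and the scalar curvature is $S=\frac12F_{in,in}$. For $\nabla_0$, its value is $S_0=\frac12(\Tr(g^2)-\frac12\Tr(g)^2)/\det g$ by \cite[Prop.~3.5]{LirMa}. The next formula is the counterpart of a classical one for the cubic form in affine differential geometry \cite{NomSas}.

\begin{proposition}\label{scalar} For any metric and any QLC, with $\Phi$ as in {\rm(\ref{Phi})},
\[ S=S_0+\tfrac12\big(\Phi_{ijk}\Phi_{ijk}-\Phi_{iik}\Phi_{jjk}\big).\]
For the connections {\rm(\ref{simple})}, writing $c_{\alpha\gamma}=(p_\alpha,p_\gamma)$, this becomes
\[ S=S_0-\tfrac12\sum_{\alpha\ne\gamma}c_{\alpha\gamma}(1-c_{\alpha\gamma}^2)f_\alpha f_\gamma.\]
\end{proposition}
\begin{proof} The matrix of connection 1-forms is $\omega+\varphi$, where $\omega_{il}=\omega_{ikl}e_k$ is antisymmetric with constant coefficients and $\varphi_{il}=\Phi_{ikl}e_k$ is symmetric. The curvature matrix is
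\[ (\extd\omega-\omega\wedge\omega)+(\extd\varphi-\omega\wedge\varphi-\varphi\wedge\omega)-\varphi\wedge\varphi.\]
The first bracket gives $S_0$. The second is a symmetric matrix of 2-forms, so it does not contribute to $F_{in,in}$. The last term contributes $\Phi_{iml}\Phi_{lkn}-\Phi_{ikl}\Phi_{lmn}$ to $F_{in,km}$, which gives the first formula. For the second, substitute $\Phi=\sum_\alpha f_\alpha p_\alpha^3$.
\end{proof}

In particular, every connection (\ref{round}) has $S=-\frac34$. On the other hand, suppose that $\mu$ is positive definite and not a multiple of the identity. We can then choose real unit vectors with $\<p_1,p_2\>=0$ and $(p_1,p_2)\ne0$, so that $S-S_0$ is a nonzero multiple of $f_1f_2+f_2f_1$. The quadratic part of this is a product of two nonzero linear forms, hence not a multiple of $\sum_ix_i^2$. Every such metric therefore has $*$-preserving QLCs of non-constant scalar curvature.

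\section{Concluding remarks}

The restriction to constant coefficients in the uniqueness theorem of \cite{LirMa} cannot be dropped for any metric. Corollary~\ref{nonunique} shows, however, that it can be replaced by a condition that makes no reference to a basis, namely that the connection has no deformations as a QLC. The other solutions lie in separate components, on which $\sigma$ acts as $-1$ on an $r$-dimensional space of symmetric tensors, and their coefficients are of order at least $1/|\lambda_p|$.

The classification used only two properties of the algebra, that its centre is $\C$ and that $1,x_1,x_2,x_3$ are independent. It therefore holds unchanged for the matrix quotients $M_n(\C)$ at $\lambda_p=1/n$, $n\ge2$, with the inherited calculus.

Two questions are left for further work. By Proposition~\ref{scalar}, the scalar curvature depends on the connection as well as on the metric, so one could ask how the components of positive rank change the quantum gravity model of \cite{LirMa} if they are included in the functional integral. One could also ask which of them extend to the Kaluza-Klein and time-sliced geometries of \cite{LiuMa,Ma:tim}, where the centre is no longer trivial.

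\end{document}
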